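\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We study Feynman's sum over piecewise classical paths for anyons and for the
Aharonov--Bohm solenoid. The vector potential is singular and scale critical, and the
error made in one time step does not decrease with the step. For any number of anyons,
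abelian or not, we prove that the time slicing approximations converge, along arbitrary
subdivisions, to the evolution generated by the Friedrichs Hamiltonian. The convergence
holds in operator norm when the mass has a positive imaginary part, however small, and for
real mass it holds for the amplitudes between dilation analytic states. For one solenoid,
or two anyons, the real time approximations are shown to be uniformly bounded and strongly
convergent on all of $L^2$, and never norm convergent if the flux is not an integer. The
proofs transfer stability from imaginary time, by means of an operator which is exactly
invariant under Wick rotation.
\end{abstract}

\title[Feynman path integrals for anyons]{On the time slicing approximation of Feynman
path integrals for anyons and Aharonov--Bohm potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

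A system of $N$ anyons in the plane is governed by the equation
\begin{equation}\label{eq}
i\hbar\partial_tu=\frac12\big(-i\hbar\nabla-\mathbf A(x)\big)^2u,\qquad
\mathbf A(x)=\hbar\alpha\sum_{j<k}\nabla\arg(x^j-x^k),
\end{equation}
where $x=(x^1,\ldots,x^N)\in(\R^2)^N$ and $\alpha\in\R$. If $N=2$ and the free motion of
the center of mass is removed, one is left with the Aharonov--Bohm potential
$\hbar\alpha\nabla\arg x$ in $\R^2$. The magnetic field vanishes away from the collisions.
Hence the classical paths are segments, and the classical action is
\[
S(t,s,x,y)=\frac{|x-y|^2}{2(t-s)}+\hbar\alpha\sum_{j<k}\varphi(x^j-x^k,y^j-y^k),
\]
where $\varphi(p,q)\in(-\pi,\pi)$ is the angle from $q$ to $p$.

These are the basic examples of the rule of Schulman \cite{schulman} and Laidlaw and
DeWitt \cite{ld}: in a multiply connected space, the paths in Feynman's integral
\cite{feynman} are to be weighted by a representation of the fundamental group. Wu
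\cite{wu} derived fractional statistics in this way. We ask whether the integral exists as
the limit of its time slicing approximations. Since the Hamiltonian has many self-adjoint
realizations \cite{at,co}, we also ask which of them the limit selects. It is convenient
to work in a more general setting.

\medskip
{\bf Assumption (A)} {\it $\cX$ is a finite family of linear subspaces of codimension $2$
in $\R^d$, $\Sigma$ is their union, and $F$ is a Hermitian vector bundle of finite rank
over $M=\R^d\setminus\Sigma$, with a flat unitary connection $\nabla$.}
\medskip

Let $H$ be the Friedrichs extension in $L^2=L^2(M;F)$ of $\frac12\nabla^*\nabla$, defined
on $C_c^\infty(M;F)$, and put $U(z)=e^{-zH}$ for $\re z\ge0$. The propagator is
$U(i\hbar(t-s))$. Equation \eqref{eq} corresponds to the trivial line bundle with
connection form $-i\mathbf A/\hbar$. Every finite dimensional unitary representation of
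the braid group also defines such a bundle, so that non-abelian anyons are included; see
\cite{lq}. All the approximations below commute with the permutations of the particles,
and can be restricted to the symmetric sections.

Let $a(x,y):F_y\to F_x$ be the parallel transport along the segment from $y$ to $x$, which
is defined for almost every $(x,y)$. For $\re z\geq0$, $z\neq0$, we set
\[
E(z)f(x)=\int_{\R^d}p_z(x-y)a(x,y)f(y)\,dy,\qquad
p_z(x)=\frac{e^{-|x|^2/(2z)}}{(2\pi z)^{d/2}}.
\]
For \eqref{eq} and $z=i\hbar(t-s)$ the kernel is $(2\pi i\hbar(t-s))^{-d/2}e^{iS/\hbar}$,
so this is the parametrix of Feynman and Fujiwara. Given a subdivision
$\Omega:s=t_0<\ldots<t_L=t$, we write $\tau_j=t_j-t_{j-1}$,
$\omega(\Omega)=\max_j\tau_j$ and
\[
E(\Omega,z)=E(z\tau_L)\cdots E(z\tau_1).
\]
Real time is the case $z=i\hbar$, imaginary time is the case $z>0$, and $\re z>0$ means
that the mass has a positive imaginary part. The real time amplitude between $f,g\in L^2$
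is the oscillatory integral
\begin{multline}\label{amp}
I(\Omega;f,g)=\lim_{\epsilon\to0^+}\int_{\R^{d(L+1)}}
e^{-\epsilon\sum_{j=0}^L|x_j|^2}\prod_{j=1}^Lp_{i\hbar\tau_j}(x_j-x_{j-1})\\
\times\big\la a(x_L,x_{L-1})\cdots a(x_1,x_0)f(x_0),g(x_L)\big\ra\,dx_0\ldots dx_L.
\end{multline}

We identify the fibers along each ray from the origin by parallel transport, and define
the unitary dilations $\cD_\theta f(x)=e^{-d\theta/2}f(e^{-\theta}x)$. A state $f$ is
\emph{dilation analytic} if $\theta\mapsto\cD_\theta f\in L^2$ extends holomorphically to
some complex neighborhood of $0$. These states are dense in $L^2$. In the case of
\eqref{eq} they include the Hermite functions and all Gaussian wave packets.

\begin{theorem}\label{main1}
Let Assumption {\rm(A)} hold.
\begin{itemize}
\item[(i)] If $\re z>0$, then $\sup_\Omega\|E(\Omega,z)\|_{L^2\to L^2}<\infty$ and
\[
\|E(\Omega,z)-U(z(t-s))\|_{L^2\to L^2}\to0\qquad\text{as }\ \omega(\Omega)/(t-s)\to0.
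\]
\item[(ii)] If $f,g$ are dilation analytic, the limit \eqref{amp} exists and, uniformly
for $\hbar>0$,
\[
I(\Omega;f,g)\to\la U(i\hbar(t-s))f,g\ra\qquad\text{as }\ \omega(\Omega)/(t-s)\to0.
\]
\end{itemize}
\end{theorem}

For one solenoid, and therefore for two anyons, no condition on the states is needed.

\begin{theorem}\label{main2}
Let $d=2$, $\Sigma=\{0\}$ and $a(x,y)=e^{i\alpha\varphi(x,y)}$. The operators
$E(i\hbar\tau)$ extend boundedly to $L^2(\R^2)$, and the following holds.
\begin{itemize}
\item[(i)] $\|E(\Omega,i\hbar)\|_{L^2\to L^2}\leq C$, with $C$ independent of $\Omega$,
$t-s$, $\hbar$ and $\alpha$.
\item[(ii)] For every $f\in L^2(\R^2)$ and $T>0$,
\[
\|E(\Omega,i\hbar)f-U(i\hbar(t-s))f\|_{L^2}\to0\qquad\text{as }\ \omega(\Omega)\to0,\quad
t-s\le T.
\]
\item[(iii)] $\|E(\Omega,i\hbar)-U(i\hbar(t-s))\|_{L^2\to L^2}\geq|\sin\pi\alpha|$ for
every $\Omega$.
\end{itemize}
\end{theorem}

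Parts (i) and (ii) extend to all flat cones and wedges (Remark \ref{cones}), and bounded
scalar potentials are added in Section 6. For $N\geq3$ anyons we do not prove that the
real time approximations are bounded on $L^2$; Theorem \ref{main1} (ii) is our result in
that case.

Norm convergence along piecewise classical paths was established by Fujiwara
\cite{fuj1,fuj2} for smooth scalar potentials of at most quadratic growth, and by Nicola
\cite{nicola} when the Hessian of the potential is only in $H^{d+1}$, locally uniformly.
Other schemes for continuous non-smooth potentials are studied in \cite{nt1,nt2}. Smooth
magnetic fields are treated in \cite{yajima,ichinose}. Nelson's use of the Trotter formula
\cite{nelson} allows singular scalar potentials, with the action replaced by a Riemann
sum. In these $L^2$ results one step of length $\tau$ has norm at most $1+O(\tau)$, so
that the products are automatically bounded.

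This fails in our problem. By scale invariance neither $\|E(z\tau)-U(z\tau)\|$ nor
$\|E(z\tau)\|$ depends on $\tau$. For a solenoid of non-integer flux the latter number is
strictly larger than $1$, in real time and near it (Remark \ref{norm}). Multiplying the
norms thus gives a bound which is exponential in $L$, and Chernoff's theorem
\cite{chernoff} does not apply. The main point of the paper is the uniform bound on the
products.

The Aharonov--Bohm propagator has often been computed from formal path integrals; see
e.g.\ \cite{gs,gm}. Koc\'abov\'a and \v S\v tov\'\i\v cek \cite{ks} proved Schulman's
formula, which expresses the exact propagator by means of that of the covering space.
There the Friedrichs extension is chosen at the outset and no time slicing is involved. We
know of no earlier convergence theorem for the integrals above in real or complex time.
Complex masses go back to \cite{feynman,cameron,nelson}; as Cameron showed, for non-real
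$z$ there is no underlying measure on paths. Doss \cite{doss} reduced real time to
imaginary time by a complex dilation of angle $\pi/4$. Most dilation analytic states, for
instance $e^{-|x|^2}$, leave $L^2$ under such a large rotation.

Our argument is as follows. Wick rotation is a complex dilation, so it does not preserve
operator norms on $L^2$. However, suppose that at each step we excite and observe the
discrete evolution through states which are dilated together with $z$. The resulting
operator from inputs to outputs is holomorphic in $z$ and constant on rays, hence
\emph{independent of $z$}. For $z=1$ it is bounded by an energy estimate. It remains to
show that this operator controls the whole evolution. For Theorem \ref{main1} we do so by
induction on the number of subspaces, and for Theorem \ref{main2} by an exact
factorization of $E-U$ and a smoothing estimate. The method is related to the invariance
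of eigenvalues under complex scaling \cite{ac,bc}, to Kato's smooth perturbations
\cite{kato}, and to the passage from external to internal stability in control theory
\cite{rebarber}.

Section 2 collects estimates for a single step. Section 3 contains the stability theorem,
from which Theorem \ref{main1} is deduced in Section 4. Theorem \ref{main2} is proved in
Section 5, and Section 6 deals with scalar potentials.

\section{Preliminary results}

In Sections 2--4 we have $\re z>0$, and constants may depend on $z$, $\cX$ and $F$, but
not on the time steps. Unlabeled norms are those of $L^2$ or of operators on $L^2$. We
write $\delta(x)={\rm dist}(x,\Sigma)$ and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsection{The energy at a given scale}
The form domain $\cV$ of $H$ is the closure of $C_c^\infty(M;F)$ in the norm
$\|u\|+\|\nabla u\|$. It is preserved by bounded Lipschitz multipliers. If $u\in\cV$, then
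$|u|\in H^1(\R^d)$ and $|\nabla|u||\le|\nabla u|$; we use this without mention to apply
scalar inequalities to sections. Put
\[
Q_\tau=(\tau H)^{1/2}(1+\tau H)^{-1/2},\qquad Q=Q_1,
\]
so that $\|Q_\tau u\|\le\min\{\|u\|,\sqrt\tau\|\nabla u\|\}$. By flatness the dilations
preserve the connection. Therefore
\begin{equation}\label{scal}
\begin{gathered}
\cD_\theta E(z)\cD_\theta^{-1}=E(e^{2\theta}z),\qquad
\cD_\theta U(z)\cD_\theta^{-1}=U(e^{2\theta}z),\\
\cD_\theta Q_\tau\cD_\theta^{-1}=Q_{e^{2\theta}\tau},\qquad\theta\in\R.
\end{gathered}
\end{equation}
Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(Q1)] If a seminorm $n$ satisfies $n(u)\le c\|u\|$ on $L^2$ and
$n(u)\le c\|\nabla u\|$ on $C_c^\infty(M;F)$, then $n(u)\le2c\|Qu\|$ on $L^2$.
\item[(Q2)] If $|\la w,v\ra|\le c\|Q_\tau v\|$ for all $v$, then $w=Q_\tau g$ with
$\|g\|\le c$.
\end{itemize}
For (Q1), write $u=u'+u''$ with $u'=(1+H)^{-1}u$ and note that
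$\frac12\|\nabla u'\|^2+\|u''\|^2=\|Qu\|^2$. Property (Q2) is the Riesz representation
theorem, and holds for any bounded self-adjoint operator in place of $Q_\tau$.

\subsection{Estimates for one step}
For $h\in\R^d$ let $T_hu(x)=a(x,x-h)u(x-h)$. Since $\Sigma+\R h$ is a null set, $T_h$ is a
well defined unitary operator, and $T_h^*=T_{-h}$. Integration along segments gives
$\|T_hu-u\|\le|h|\|\nabla u\|$. By (Q1),
\begin{equation}\label{transl}
\|T_hu-u\|\le4\la h\ra\|Qu\|.
\end{equation}
We have $E(z)=\int p_z(h)T_h\,dh$. Thus $E(z)$ is bounded and holomorphic in $z$, and
$E(z)^*=E(\bar z)$.

\begin{lemma}\label{rem}
The remainder $R(z)=E(z)-U(z)$ has the following properties.
\begin{itemize}
\item[(a)] $|\la R(z\tau)u,v\ra|\le C\|Q_\tau u\|\|Q_\tau v\|$.
\item[(b)] $\|R(z\tau)\one_{\{\delta>r\}}\|\le Ce^{-cr^2/\tau}$ for $r\geq0$, with $c>0$.
\item[(c)] $e^{|x|}R(z)e^{-|x|}$ is bounded, and $\one_BR(z)$ is compact for every
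ball $B$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{scal} we can take $\tau=1$.

(a) Since $p_z$ is even and has integral $1$,
\[
1-E(z)=\frac12\int p_z(h)(1-T_h)^*(1-T_h)\,dh.
\]
By \eqref{transl} the estimate holds for $1-E(z)$. It holds for $1-U(z)$ by the spectral
theorem.

(b) We may assume $r\ge1$. Let $\chi$ be smooth, supported in the open unit ball and equal
to $1$ for $|h|\le1/2$. For $u\in C_c^\infty(\{\delta>r\};F)$ and $0<\sigma\le1$ put
\[
k_\sigma(h)=\chi(h/r)p_{\sigma z}(h),\qquad w(\sigma)=\int k_\sigma(h)T_hu\,dh.
\]
If $u(y)\ne0$, the ball $B(y,r)$ lies in $M$ and $a(\cdot,y)u(y)$ is a parallel section on
it. Hence $w(\sigma)\in C_c^\infty(M;F)$ and
\[
(\partial_\sigma+zH)w(\sigma)=\int\Big(\partial_\sigma-\frac z2\Delta\Big)k_\sigma(h)\,
T_hu\,dh.
\]
The function $(\partial_\sigma-\frac z2\Delta)k_\sigma$ is supported in $|h|\ge r/2$, and
its $L^1$ norm is at most $Ce^{-cr^2}$, uniformly in $\sigma$. The same is true of
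$k_1-p_z$. Since $w(\sigma)\to u$ as $\sigma\to0$, Duhamel's formula gives (b).

(c) For $E(z)$ both assertions follow from the Gaussian decay of the kernel. Let
$w(\sigma)=U(\sigma z)u$ and $\ell=\min\{|x|,n\}$. Then
\[
\frac d{d\sigma}\|e^\ell w\|^2=-\re\big(z\la\nabla w,\nabla(e^{2\ell}w)\ra\big)
\le\frac{|z|^2}{\re z}\|e^\ell w\|^2,
\]
and the weighted bound for $U(z)$ follows as $n\to\infty$. Finally, $U(z)$ maps $L^2$
boundedly into $\cV$, and bounded subsets of $\cV$ are precompact in $L^2(B)$. Indeed,
Rellich's theorem applies away from $\Sigma$, and the Sobolev inequality for $|u|$
excludes concentration near $\Sigma$.
\end{proof}

\begin{lemma}\label{comm}
Let $\chi$ be a real bounded Lipschitz function such that
\[
\||\nabla\chi|v\|\le\eta\min\{\|v\|,\|\nabla v\|\},\qquad v\in H^1(\R^d).
\]
Then $|\la[\chi,E(z)]u,v\ra|\le C\eta\|Qu\|\|Qv\|$ for $u,v\in L^2(M;F)$.
\end{lemma}

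\begin{proof}
Let $b_h(x)=\chi(x)-\chi(x-h)$. Then $[\chi,T_h]=b_hT_h$ and $[\chi,T_{-h}]=-T_h^*b_h$, so
that
\[
\la[\chi,E(z)]u,v\ra=\frac12\int p_z(h)\big(\la(T_h-1)u,b_hv\ra-\la b_hu,(T_h-1)v\ra\big)
\,dh.
\]
The hypothesis also holds for the translates of $\chi$, and
$|b_h(x)|\le|h|\int_0^1|\nabla\chi(x-\sigma h)|\,d\sigma$. By (Q1) we get
$\|b_hv\|\le2\eta|h|\|Qv\|$. Now use \eqref{transl}.
\end{proof}

\subsection{Cut-off functions}
The next lemma expresses the fact that $\Sigma$ has zero capacity.

\begin{lemma}\label{cut}
For $0<\eta<1$ there are $c_\eta>0$ and functions $\psi,\psi^0$ with values in $[0,1]$ as
follows, where $C$ is independent of $\eta$ and $v\in H^1(\R^d)$.
\begin{itemize}
\item[(a)] $\psi$ is Lipschitz, $\psi=1$ where $\delta\le c_\eta$, and
$\|(\psi+|\nabla\psi|)v\|\le C\eta\|v\|_{H^1}$.
\item[(b)] If $d\ge3$, $\psi^0$ is smooth and homogeneous of degree $0$ in
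$\R^d\setminus\{0\}$, equals $1$ where $\delta\le c_\eta|x|$ and $0$ where
$\delta\ge\eta|x|$, and
\[
\|(|x|^{-1}\psi^0+|\nabla\psi^0|)v\|\le C\eta\|\nabla v\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(r)=1/(r\log(e/r))$. The logarithmic Hardy inequality in the unit disc $B_1$ of
$\R^2$ reads $\|w(|y|)v\|_{L^2(B_1)}\le C\|v\|_{H^1(B_1)}$. Since $w$ tends to infinity at
$0$ and is not integrable there, we can find a smooth $\vartheta:[0,\infty)\to[0,1]$,
equal to $1$ near $0$ and to $0$ on $[\eta,\infty)$, with
$\vartheta+|\vartheta'|\le\eta w$ on $(0,1)$. After scaling, for every $\rho>0$,
\begin{equation}\label{loghardy}
\int_{\R^2}\rho^{-2}(\vartheta+|\vartheta'|)^2(|y|/\rho)\,|v|^2dy
\le C\eta^2\int_{|y|<\rho}(\rho^{-2}|v|^2+|\nabla v|^2)\,dy.
\end{equation}
For $X\in\cX$ write $x=(x',y)\in X\times X^\perp$, and put $\psi_X=\vartheta(|y|)$ and
$\psi^0_X=\vartheta(|y|/|x'|)$. Integrating \eqref{loghardy} in $x'$, with $\rho=1$ and
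with $\rho=|x'|$, we obtain the two estimates for these functions. In the second case we
use that $|x'|\ge|x|/\sqrt2$ where $|y|<|x'|$, and Hardy's inequality in $\R^d$. It
remains to set $\psi=1-\prod_X(1-\psi_X)$ and $\psi^0=1-\prod_X(1-\psi_X^0)$.
\end{proof}

\subsection{Dissipation in imaginary time}
Let first $d=2$ and $a=e^{i\alpha\varphi}$. The subspace of functions $f(r)e^{in\arg x}$,
$n\in\Z$, reduces $H$ and $E(z)$. We identify it with $L^2(\R_+,r\,dr)$ and put
$\nu=|n-\alpha|$. Then $H$ acts as the Friedrichs extension $H_\nu$ of
$\frac12(-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2})$, and $E(z)$ as the operator
$E_\nu(z)$ with kernel
\begin{equation}\label{enu}
E_\nu(z;r,\rho)=\frac1{\pi z}e^{-(r^2+\rho^2)/(2z)}\int_0^\pi
e^{(r\rho/z)\cos\varphi}\cos\nu\varphi\,d\varphi.
\end{equation}
The kernel $E_0(1;r,\rho)$ has integral $1$ with respect to $\rho\,d\rho$. Comparing with
it, and keeping only the loss coming from $\varphi\le\pi/2$, we find
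\[
\int_0^\infty|E_\nu(1;r,\rho)|\rho\,d\rho\le1-c_\nu e^{-r^2/2},\qquad
c_\nu=\frac1\pi\int_0^{\pi/2}(1-|\cos\nu\varphi|)\,d\varphi.
\]
The kernel is symmetric, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{dissnu}
c_\nu\|e^{-r^2/4}u\|^2\le\|u\|^2-\|E_\nu(1)u\|^2,\qquad c_\nu\ge c\min\{\nu,1\}^2,
\end{equation}
with an absolute constant $c>0$.

We say that the system is \emph{transient} if $d\ge3$, or if it is the one just described,
with $\alpha\notin\Z$.

\begin{lemma}\label{trans}
For a transient system,
\[
\|\la x\ra^{-1}u\|\le C\|Qu\|,\qquad\|e^{-|x|^2/4}u\|^2\le C(\|u\|^2-\|E(1)u\|^2).
\]
\end{lemma}

\begin{proof}
Hardy's inequality $\||x|^{-1}u\|\le C\|\nabla u\|$ holds for $d\ge3$. It also holds for
$d=2$, because $\nu\ge{\rm dist}(\alpha,\Z)>0$; cf.\ \cite{lw}. The first estimate follows
by (Q1). For $d=2$ the second follows from \eqref{dissnu}. For $d\ge3$ we use
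$|E(1)u|\le e^{\Delta/2}|u|$ and the first estimate for the free Laplacian:
\[
\|u\|^2-\|E(1)u\|^2\ge\la(1-e^\Delta)|u|,|u|\ra\ge c\|\la x\ra^{-1}u\|^2.\qedhere
\]
\end{proof}

We will combine these bounds with a standard energy estimate.

\begin{lemma}\label{energy}
Let $P_j$, $A_j$, $B_j$ be Hilbert space operators such that
\[
\|A_ju\|^2\le\|u\|^2-\|P_ju\|^2,\qquad\|B_j^*u\|^2\le\|u\|^2-\|P_j^*u\|^2.
\]
If $u_j=P_ju_{j-1}+B_jg_j$ for $1\le j\le L$, then
\[
\|u_L\|^2+\sum_j\|A_ju_{j-1}\|^2\le2\|u_0\|^2+4\sum_j\|g_j\|^2.
\]
\end{lemma}

\begin{proof}
Put $D_j=(1-P_j^*P_j)^{1/2}$ and $D_j'=(1-P_jP_j^*)^{1/2}$. As in (Q2), $B_jg_j=D_j'g_j'$
with $\|g_j'\|\le\|g_j\|$. The identity $P_jD_j=D_j'P_j$ gives
\[
\|u_j\|^2+\|D_ju_{j-1}-P_j^*g_j'\|^2=\|u_{j-1}\|^2+\|g_j'\|^2.
\]
Sum over $j$ and use $\|A_ju_{j-1}\|^2\le2\|D_ju_{j-1}-P_j^*g_j'\|^2+2\|g_j\|^2$.
\end{proof}

\section{Stability analysis of the time slicing}

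We call a family $(P_\tau)_{\tau>0}$ of bounded operators on $L^2(M;F)$ \emph{stable} if
there is $C$ such that, for all $L$, all $\tau_1,\ldots,\tau_L>0$ and all
$u_0,g_1,\ldots,g_L\in L^2$, the solution of
\begin{equation}\label{rec}
u_j=P_{\tau_j}u_{j-1}+Q_{\tau_j}g_j,\qquad1\le j\le L,
\end{equation}
satisfies
\begin{equation}\label{stab}
\|u_L\|^2+\sum_{j=1}^L\|Q_{\tau_j}u_{j-1}\|^2\le
C\Big(\|u_0\|^2+\sum_{j=1}^L\|g_j\|^2\Big).
\end{equation}
The exact family $U(z\tau)$ is stable by Lemma \ref{energy}, because it is normal and
$1-|U(z\tau)|^2\ge cQ_\tau^2$.

\begin{theorem}\label{stable}
Under Assumption {\rm(A)}, the family $E(z\tau)$ is stable whenever $\re z>0$.
\end{theorem}

\subsection{Wick rotation}
By a \emph{profile} we mean a family of sections
\[
\phi_\zeta(x)=\zeta^{-d/4-l/2}|x|^le^{-|x|^2/(2\zeta)}Y(x/|x|),\qquad\re\zeta>0,
\]
where $l\geq 0$ is an integer and $Y$ is a square integrable section on the unit sphere.
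It is holomorphic in $\zeta$, and $\cD_\theta\phi_\zeta=\phi_{e^{2\theta}\zeta}$. The
following proposition says that finitely many profiles per step can be disregarded.

\begin{proposition}\label{wick}
Let the system be transient. Suppose that for each $z$ with $\re z>0$ there are a finite
set $\Phi$ of profiles and a constant $C$ such that the solutions of \eqref{rec} with
$P_\tau=E(z\tau)$ satisfy
\begin{multline}\label{apriori}
\|u_L\|^2+\sum_j\|Q_{\tau_j}u_{j-1}\|^2\\
\le C\Big(\|u_0\|^2+\sum_j\|g_j\|^2+\sum_j\sum_{\phi\in\Phi}
|\la u_{j-1},\phi_{\bar z\tau_j}\ra|^2\Big).
\end{multline}
Then $E(z\tau)$ is stable for each such $z$.
\end{proposition}

\begin{proof}
Fix $z$, and take $\Phi$ so large that \eqref{apriori} holds for both $z$ and $\bar z$.
Define $B_j(\zeta):\mathbb C^\Phi\to L^2$ by
$B_j(\zeta)c=\sum_\phi c_\phi\phi_{\zeta\tau_j}$. The last sum in \eqref{apriori} is then
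$\sum_j|B_j(\bar z)^*u_{j-1}|^2$. Let $K(\zeta)$ be the matrix on $(\mathbb C^\Phi)^L$ with
blocks
\[
K_{jk}(\zeta)=B_j(\bar\zeta)^*E(\zeta\tau_{j-1})\cdots E(\zeta\tau_{k+1})B_k(\zeta)
\quad\text{for }k<j,
\]
and $K_{jk}=0$ for $k\ge j$. It is holomorphic for $\re\zeta>0$. By \eqref{scal},
$K(e^{2\theta}\zeta)=K(\zeta)$ for real $\theta$. Hence $K$ is constant.

Since $e^{|x|^2/4}\phi_1\in L^2$, Lemma \ref{trans} and scaling give
\[
|B_j(1)^*u|^2\le C(\|u\|^2-\|E(\tau_j)u\|^2).
\]
The operators $E(\tau_j)$ are self-adjoint, so Lemma \ref{energy} with $u_0=0$ shows that
\begin{equation}\label{K}
\|K(z)\|=\|K(1)\|\le C,
\end{equation}
uniformly in $L$ and in the steps.

Given $c=(c_j)\in(\mathbb C^\Phi)^L$, solve backwards
\[
v_L=0,\qquad v_{j-1}=E(\bar z\tau_j)v_j+B_j(\bar z)c_j.
\]
Then $B_k(z)^*v_k=(K(z)^*c)_k$. Moreover $B_j(\bar z)c_j=Q_{\tau_j}\tilde g_j$ with
$\|\tilde g_j\|\le C|c_j|$, by the first estimate of Lemma \ref{trans}, scaling and (Q2).
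We apply \eqref{apriori} with $\bar z$ and with the steps in reverse order. In view of
\eqref{K},
\[
\|v_0\|^2+\sum_j\|Q_{\tau_j}v_j\|^2\le C(|c|^2+|K(z)^*c|^2)\le C'|c|^2.
\]
On the other hand, summation by parts yields
\[
\sum_j\la B_j(\bar z)^*u_{j-1},c_j\ra=\la u_0,v_0\ra+\sum_j\la g_j,Q_{\tau_j}v_j\ra.
\]
As $c$ is arbitrary, the last sum in \eqref{apriori} is at most
$C(\|u_0\|^2+\sum\|g_j\|^2)$.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{local}
Let the system be transient, with $\cX\neq\emptyset$ and $\bigcap_{X\in\cX}X=\{0\}$. If
Theorem \ref{stable} holds for all proper subfamilies of $\cX$, with any flat unitary
bundle, then \eqref{apriori} holds.
\end{proposition}

\begin{proof}
{\it First step: Local models.}
Suppose $d\geq 3$. For a unit vector $p\in\Sigma$, the subspaces in $\cX$ which contain
$p$ form a proper subfamily; let $\Sigma_p$ be their union. Choose an open convex cone
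$\Gamma_p\ni p$ which meets none of the other subspaces. The contracting homotheties with
center $p$ preserve $\Sigma_p$, map $\Gamma_p$ into itself, and eventually carry any
compact set into $\Gamma_p$. Thus the inclusion of $\Gamma_p\cap M$ in
$\R^d\setminus\Sigma_p$ induces an isomorphism of fundamental groups, and
$F|_{\Gamma_p\cap M}$ extends to a flat unitary bundle over $\R^d\setminus\Sigma_p$.

Finitely many of these cones, say $\Gamma_1,\ldots,\Gamma_n$, cover
$\Sigma\setminus\{0\}$. We denote the operators of the corresponding bundles by $E^{(m)}$
and $Q^{(m)}$, and put $P^{(m)}_\tau=E^{(m)}(z\tau)$. By convexity, the kernels of
$E^{(m)}$ and $E$ agree on $\Gamma_m\times\Gamma_m$. As model number $0$ we take $F$
itself, with $Q^{(0)}=Q$ and $P^{(0)}_\tau=U(z\tau)$. All the families $P^{(m)}_\tau$ are
stable.

For $1\le m\le n$ fix smooth functions $\beta_m,\tilde\beta_m$ on $\R^d\setminus\{0\}$,
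homogeneous of degree $0$, supported in $\Gamma_m$ and with values in $[0,1]$. We require
that $\sum\beta_m=1$ near $\Sigma\setminus\{0\}$ and $\tilde\beta_m=1$ near the support of
$\beta_m$. Put $\tilde\beta_0=1$. With $\psi^0$ from Lemma \ref{cut}, set
\[
\chi_0=1-\psi^0,\qquad\chi_m=\beta_m\psi^0\quad(1\le m\le n).
\]
For small $\eta$ we have $\sum_{m=0}^n\chi_m=1$ and
\begin{equation}\label{small}
\||\nabla\chi_m|v\|\le C\eta\|\nabla v\|,\qquad v\in H^1(\R^d).
\end{equation}
In this proof $C$ never depends on $\eta$. If $d=2$ we simply take $n=0$ and
$\chi_0=\tilde\beta_0=1$. In both cases $\delta\ge c_\eta|x|$ on the support of $\chi_0$.

By Hardy's inequality, \eqref{small}, (Q1) and scaling,
\begin{equation}\label{mult}
\|Q_\tau\tilde\beta_mv\|+\|Q_\tau\chi_mv\|\le C\|Q_\tau^{(m)}v\|,\qquad
\|Q_\tau\tilde\beta_mu\|\le C\|Q_\tau u\|,
\end{equation}
for sections $v$ of the $m$-th model and $u$ of $F$.

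\medskip
{\it Second step: Comparison with the models.}
Let $G_{m,\tau}=\chi_mE(z\tau)-P_\tau^{(m)}\chi_m$. We claim that there is a finite set
$\Phi$ of profiles, depending on $\eta$, such that
\begin{equation}\label{G}
|\la G_{m,\tau}u,v\ra|\le\Big(C\eta\|Q_\tau u\|+C_\eta\sum_{\phi\in\Phi}
|\la u,\phi_{\bar z\tau}\ra|\Big)\|Q_\tau^{(m)}v\|.
\end{equation}
The $\chi_m$ are homogeneous, so we can take $\tau=1$. Omitting the argument $z$,
\begin{align*}
G_{0,1}&=[\chi_0,E]+R\chi_0,\\
G_{m,1}&=\tilde\beta_m[\chi_m,E]\tilde\beta_m+\chi_mE(1-\tilde\beta_m)
-(1-\tilde\beta_m)E^{(m)}\chi_m,\qquad m\ge1.
\end{align*}
Call an operator \emph{negligible} if it equals $\la x\ra^{-1}Z\la x\ra^{-1}$ with $Z$
compact. An operator whose kernel is $O(e^{-c(|x|^2+|y|^2)})$ is negligible. This applies
to the last two terms of $G_{m,1}$, since $|x-y|\ge c(|x|+|y|)$ on the supports of their
kernels.

The operator $R\chi_0$ is negligible too. Let $\one_k$ be the characteristic function of
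$\{k\le|x|<k+1\}$. By Lemma \ref{rem} (b), (c), for some $c'_\eta>0$,
\[
\|R\chi_0\one_k\|\le Ce^{-2c'_\eta k^2},\qquad\|e^{|x|}R\chi_0\one_k\|\le Ce^k.
\]
By the Cauchy--Schwarz inequality,
$\|e^{|x|/2}R\chi_0\one_k\|\le Ce^{k/2-c'_\eta k^2}$. Together with the local compactness
in Lemma \ref{rem} (c), this shows that $\sum_k\la x\ra R\chi_0\one_k\la x\ra$ is a norm
convergent series of compact operators.

To treat the commutators, which occur only for $d\ge3$, choose a smooth $\varrho$ with
values in $[0,1]$, equal to $1$ near infinity and such that
$|\nabla\varrho|\le\eta/|x|$. We take $\varrho=0$ on a ball so large that
$|\nabla(\varrho\chi_m)|\le\eta$. By \eqref{small} and Hardy's inequality, Lemma
\ref{comm} applies to $\varrho\chi_m$ with $C\eta$ in place of $\eta$. In view of
\eqref{mult}, the contribution of $[\varrho\chi_m,E]$ to \eqref{G} is at most
$C\eta\|Qu\|\|Q^{(m)}v\|$. The operator $[(1-\varrho)\chi_m,E]$ is negligible, because
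$1-\varrho$ has bounded support.

By Lemma \ref{trans}, the negligible terms together contribute at most
$\|Z\la x\ra^{-1}u\|\|Q^{(m)}v\|$, for some compact $Z$. Now the sections
$\la x\ra\phi_{\bar z}$, where $\phi$ runs over all profiles, span a dense subspace of
$L^2$. Indeed, if $w$ is orthogonal to them, then for each $Y$ the function
\[
r\mapsto r^{d-1}\la r\ra e^{-r^2/(2z)}\la w(r\,\cdot),Y\ra_{L^2(S^{d-1})}
\]
on $\R_+$ has an entire Fourier transform and vanishing moments; hence $w=0$. We can
therefore find finitely many of these sections such that the orthogonal projection $\Pi$
onto their span satisfies $\|Z(1-\Pi)\|\le\eta$. Then
\[
\|Z\la x\ra^{-1}u\|\le\eta\|\la x\ra^{-1}u\|+C_\eta\sum_{\phi\in\Phi}
|\la u,\phi_{\bar z}\ra|,
\]
and Lemma \ref{trans} gives \eqref{G}.

\medskip
{\it Third step: Absorption.}
If $u_j$ solves \eqref{rec} with $P_\tau=E(z\tau)$, then
\[
\chi_mu_j=P^{(m)}_{\tau_j}\chi_mu_{j-1}+G_{m,\tau_j}u_{j-1}+\chi_mQ_{\tau_j}g_j.
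\]
By \eqref{mult}, \eqref{G} and (Q2), the last two terms add up to
$Q^{(m)}_{\tau_j}g_j^{(m)}$, where
\[
\|g_j^{(m)}\|\le C\|g_j\|+C\eta\|Q_{\tau_j}u_{j-1}\|+C_\eta\sum_{\phi\in\Phi}
|\la u_{j-1},\phi_{\bar z\tau_j}\ra|.
\]
We apply \eqref{stab} to each model and sum over $m$. Since
$u=\sum_m\tilde\beta_m\chi_mu$, \eqref{mult} gives
$\|Q_\tau u\|\le C\sum_m\|Q_\tau^{(m)}\chi_mu\|$. We obtain \eqref{apriori} with the extra
term $C\eta^2\sum_j\|Q_{\tau_j}u_{j-1}\|^2$ on the right. For small $\eta$ it is absorbed
by the left-hand side.
\end{proof}

\subsection{Free directions and conclusion}
Suppose that $X_0=\bigcap_{X\in\cX}X$ is not $\{0\}$. Then $M=X_0\times M'$, with
$M'\subset X_0^\perp$, and $F$ is the pull-back of a flat bundle over $M'$. We mark the
operators of this reduced system with a prime.

\begin{lemma}\label{free}
If $E'(z\tau)$ is stable, so is $E(z\tau)$.
\end{lemma}

\begin{proof}
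We use a storage function in the sense of Willems \cite{willems}. Let $C_0\ge1$ be the
constant in \eqref{stab} for the reduced system, and set
\[
\mathcal N(u_0)=\sup\Big\{\|u_L\|^2+\sum_j\|Q'_{\tau_j}u_{j-1}\|^2
-2C_0\sum_j\|g_j\|^2\Big\},
\]
the supremum being over all solutions of the reduced recursion starting at $u_0$, with any
$L\ge0$ and any steps. Then $\|u\|^2\le\mathcal N(u)\le C_0\|u\|^2$, and adding one step
at the beginning shows that
\begin{equation}\label{storage}
\mathcal N(E'(z\tau)u+Q'_\tau g)+\|Q_\tau'u\|^2\le\mathcal N(u)+2C_0\|g\|^2.
\end{equation}
For fixed steps, the expression in braces is a Hermitian form in $(u_0,g)$ which is
uniformly negative in $g$. Its maximum in $g$ is thus a non-negative Hermitian form in
$u_0$. Hence $\mathcal N^{1/2}$ is a supremum of seminorms, and obeys the triangle
inequality.

Take the Fourier transform along $X_0$. It suffices to prove \eqref{stab} for each
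frequency $\xi\neq0$, with a uniform constant. With $\lambda=|\xi|^2/2$, the operators $H$
and $E(z\tau)$ become $\lambda+H'$ and $\mu E'(z\tau)$, where $\mu=e^{-z\tau\lambda}$. Let
$q=(\tau\lambda/(1+\tau\lambda))^{1/2}$ and $c=\min\{\re z,1/2\}$. Then
\[
Q_\tau^2\le(Q_\tau')^2+q^2,\qquad|\mu|^2\le1-2cq^2,\qquad|1-\mu|\le Cq.
\]
By the first and third inequalities we can write $Q_\tau g=\mu Q'_\tau g'+qg''$, with
$\|g'\|+\|g''\|\le C\|g\|$. One step of the recursion therefore maps $u$ to $\mu w+qg''$,
where $w=E'(z\tau)u+Q_\tau'g'$. The triangle and Cauchy--Schwarz inequalities and
\eqref{storage} give
\begin{align*}
\mathcal N(\mu w+qg'')&\le(|\mu|^2+cq^2)\big(\mathcal N(w)+c^{-1}\mathcal N(g'')\big)\\
&\le(1-cq^2)\big(\mathcal N(u)-\|Q'_\tau u\|^2\big)+C\|g\|^2\\
&\le\mathcal N(u)-c\|Q_\tau u\|^2+C\|g\|^2.
\end{align*}
Summing over the steps we get \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
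We argue by induction on the number of subspaces, in all dimensions at once. If
$\cX=\emptyset$, then $E=U$. Otherwise Lemma \ref{free} allows us to assume
$\bigcap X=\{0\}$. If $d=2$, diagonalizing the holonomy splits $F$ into line bundles with
$a=e^{i\alpha\varphi}$, and those with $\alpha\in\Z$ are gauge equivalent to the free
particle, so that $E=U$ again. In all remaining cases the system is transient, and
Propositions \ref{local} and \ref{wick} apply.
\end{proof}

\section{Analysis of the error and proof of Theorem \ref{main1}}

We begin with data in the domain of $H$.

\begin{proposition}\label{dom}
Let $\re z>0$ and $T>0$. As $\omega(\Omega)\to0$ with $t-s\le T$,
\[
\|(E(\Omega,z)-U(z(t-s)))(1+H)^{-1}\|\to0.
\]
The same holds with $(1+H)^{-1}$ on the left.
\end{proposition}

\begin{proof}
Let $\|(1+H)f\|\le1$ and $w_j=U(z(t_j-s))f$. The error after $j$ steps satisfies
\[
e_0=0,\qquad e_j=E(z\tau_j)e_{j-1}+R(z\tau_j)\psi w_{j-1}+R(z\tau_j)(1-\psi)w_{j-1},
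\]
where $\psi$ is given by Lemma \ref{cut} (a). For $w=w_{j-1}$ we have
\[
\|\nabla(\psi w)\|^2=2\re\la Hw,\psi^2w\ra+\||\nabla\psi|w\|^2\le C\eta.
\]
By Lemma \ref{rem} (a) and (Q2), $R(z\tau_j)\psi w_{j-1}=Q_{\tau_j}g_j$ with
$\|g_j\|^2\le C\eta\tau_j$. By Theorem \ref{stable}, these terms contribute at most
$C(\eta T)^{1/2}$ to $\|e_L\|$. By Lemma \ref{rem} (b),
$\|R(z\tau_j)(1-\psi)\|\le C_\eta\tau_j^2$. The products of the $E(z\tau_j)$ are uniformly
bounded, again by Theorem \ref{stable}, so the other terms contribute at most
$C_\eta T\omega(\Omega)$. Let $\omega(\Omega)\to0$ and then $\eta\to0$. The last assertion
follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) The uniform bound is part of Theorem \ref{stable}. By \eqref{scal} we may assume
$t-s=1$. Let $\omega=\omega(\Omega)$, $\|f\|=1$, and
\[
u_j=E(z\tau_j)\cdots E(z\tau_1)f,\qquad w_j=U(z(t_j-s))f.
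\]
We have $Q_{\tau_j}^2\ge(\tau_j/\omega)Q_\omega^2$ and $\sum\tau_j=1$. Hence the stability
of both families provides an index $k<L$, depending on $f$, such that
\[
\|Q_\omega u_k\|^2+\|Q_\omega w_k\|^2\le C\omega.
\]
Let $1\le\Lambda\le1/\omega$ and $\Pi=\one_{[0,\Lambda]}(H)$. Since
$Q_\omega^2\ge\frac12\omega\Lambda(1-\Pi)$,
\[
\|(1-\Pi)u_k\|+\|(1-\Pi)w_k\|\le C\Lambda^{-1/2}.
\]
Let $\tilde E$ and $\tilde U$ be the approximate and exact evolutions from $t_k$ to $t$.
Then
\[
u_L-w_L=(\tilde E-\tilde U)\Pi u_k+\tilde U\Pi(u_k-w_k)
+\tilde E(1-\Pi)u_k-\tilde U(1-\Pi)w_k.
\]
For fixed $\Lambda$ the first two terms tend to $0$ with $\omega$, uniformly in $f$ and
$k$, by Proposition \ref{dom}. The others are $O(\Lambda^{-1/2})$. Since $\Lambda$ can be
taken arbitrarily large, (i) follows.

(ii) Let $\gamma_\epsilon$ be the multiplication by $e^{-\epsilon|x|^2}$ and
\[
J(\epsilon,z;f,g)=\la\gamma_\epsilon E(z\tau_L)\gamma_\epsilon\cdots
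\gamma_\epsilon E(z\tau_1)\gamma_\epsilon f,g\ra.
\]
This function is holomorphic for $\re\epsilon>0$, $\re z>0$. For $\epsilon>0$ it tends to
the integral in \eqref{amp} as $z\to i\hbar$, by dominated convergence. Write $f_\theta$,
$g_\theta$ for the continuations of $\cD_\theta f$, $\cD_\theta g$. For real $\theta$,
\eqref{scal} gives
\begin{equation}\label{rot}
J(\epsilon,z;f,g)=J(e^{-2\theta}\epsilon,e^{2\theta}z;f_\theta,g_{\bar\theta}).
\end{equation}
Fix $\beta\in(0,\pi/4)$ smaller than the radii of analyticity of $f_\theta$ and
$g_\theta$. If $\epsilon>0$ and $0\le\arg z<\pi/2$, the right-hand side is holomorphic in
$\theta$ near the segment from $0$ to $-i\beta$, so that \eqref{rot} holds for
$\theta=-i\beta$. We let $z\to i\hbar$ and then $\epsilon\to0$. The operators
$\gamma_{e^{2i\beta}\epsilon}$ are contractions and tend strongly to the identity. Hence
the limit \eqref{amp} exists, and
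\[
I(\Omega;f,g)=\la E(\Omega,z_\beta)f_{-i\beta},g_{i\beta}\ra,\qquad
z_\beta=i\hbar e^{-2i\beta}.
\]
In the same way
$\la U(i\hbar(t-s))f,g\ra=\la U(z_\beta(t-s))f_{-i\beta},g_{i\beta}\ra$. Since
$\re z_\beta>0$, we conclude by (i). The norm in (i) does not depend on $|z|$, by
\eqref{scal}, which gives the uniformity in $\hbar$.
\end{proof}

\section{The case of one solenoid in real time}

We work in $L^2(\R_+,r\,dr)$ with the operators $E_\nu(z)$ in \eqref{enu} and
$U_\nu(z)=e^{-zH_\nu}$, for arbitrary $\nu\ge0$. The letter $C$ now denotes absolute
constants. By rescaling time we take $\hbar=1$. We write $(\cdot,\cdot)$ for bilinear
pairings, without conjugation, and $A^t$ for the corresponding transpose.

Recall that $H_\nu=\cF_\nu(k^2/2)\cF_\nu$, where
$\cF_\nu f(k)=\int_0^\infty J_\nu(kr)f(r)r\,dr$ is the Hankel transform; see e.g.\
\cite{bdg}. We need the following classical formulas
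\cite[\S\S13.31, 6.22, 13.42]{watson}:
\begin{gather}
U_\nu(z;r,\rho)=z^{-1}e^{-(r^2+\rho^2)/(2z)}I_\nu(r\rho/z),\label{weber}\\
I_\nu(w)=\frac1\pi\int_0^\pi e^{w\cos\varphi}\cos\nu\varphi\,d\varphi
-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-w\cosh b-\nu b}\,db,\label{schlafli}\\
\int_0^\infty J_\nu(kr)J_\nu(k\rho)\frac{dk}k=\frac1{2\nu}e^{-\nu|\log(r/\rho)|},
\label{green}
\end{gather}
where $\re w>0$ in \eqref{schlafli} and $\nu>0$ in \eqref{green}.

\subsection{Factorization of the remainder}
The Mellin transform
\[
\cM f(\sigma)=(2\pi)^{-1/2}\int_0^\infty r^{-i\sigma}f(r)\,dr
\]
is unitary from $L^2(\R_+,r\,dr)$ onto $L^2(\R)$. For $\re z\ge0$, $z\ne0$, define
\[
A(z)f(\sigma)=\frac{z^{i\sigma/2}}{(2\cosh(\pi\sigma/2))^{1/2}}\,
\cM\big(e^{-r^2/(2z)}f\big)(\sigma).
\]
Since $|z^{i\sigma}|=e^{-\sigma\arg z}$, the operators $A(z)$ and $A(z)^t$ are
contractions. They are strongly continuous in $z$, and holomorphic for $\re z>0$. A change
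of variable shows that
\begin{equation}\label{Acov}
A(e^{2\theta}z)\cD_\theta=A(z),\qquad\theta\in\R.
\end{equation}

\begin{proposition}\label{fact}
For $\re z>0$ we have
\begin{equation}\label{facteq}
E_\nu(z)-U_\nu(z)=A(z)^tm_\nu A(z),
\end{equation}
where $m_\nu$ is the multiplication by
\[
m_\nu(\sigma)=\frac{2\sin\pi\nu}\pi\cosh\frac{\pi\sigma}2\;\Gamma(1+i\sigma)
\int_0^\infty(\cosh b)^{-1-i\sigma}e^{-\nu b}\,db.
\]
Moreover $|m_\nu|\le C|\sin\pi\nu|$, and $|m_\nu(\sigma)|\to|\sin\pi\nu|$ as
$\sigma\to-\infty$.
\end{proposition}

\begin{proof}
By \eqref{enu}, \eqref{weber} and \eqref{schlafli}, the left-hand side has kernel
\[
\frac{\sin\pi\nu}{\pi z}e^{-(r^2+\rho^2)/(2z)}\int_0^\infty
e^{-(r\rho/z)\cosh b-\nu b}\,db.
\]
Insert $e^{-w}=\frac1{2\pi}\int_\R\Gamma(1+i\sigma)w^{-1-i\sigma}d\sigma$, which converges
absolutely for $\re w>0$. Testing against functions in $C_c^\infty(\R_+)$ we get
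\eqref{facteq}.

Stirling's formula gives
$2\cosh(\pi\sigma/2)|\Gamma(1+i\sigma)|\sim(2\pi|\sigma|)^{1/2}$. The integral in $m_\nu$
is bounded by $\pi/2$. Moreover $e^{-\nu b}/\sinh b$ is decreasing, so that an integration
by parts gives, for $b_0>0$,
\[
\Big|\int_{b_0}^\infty(\cosh b)^{-1-i\sigma}e^{-\nu b}db\Big|
=\frac1{|\sigma|}\Big|\int_{b_0}^\infty\frac{e^{-\nu b}}{\sinh b}\,
\partial_b(\cosh b)^{-i\sigma}db\Big|\le\frac2{|\sigma|b_0}.
\]
Taking $b_0=|\sigma|^{-1/2}$, we see that the whole integral is at most
$3|\sigma|^{-1/2}$. This proves the bound. For fixed $\nu$, stationary phase at $b=0$
shows that the modulus of the integral is asymptotic to $(\pi/(2|\sigma|))^{1/2}$, which
gives the limit.
\end{proof}

It follows that $E_\nu(z)$ extends to a strongly continuous function on
$\{\re z\ge0,\ z\ne0\}$, bounded uniformly in $\nu$ and $z$, and that \eqref{facteq}
remains true there. The same holds for the direct sum $E(z)$. By dominated convergence its
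boundary values agree on $L^1\cap L^2$ with the integral operators of the Introduction.

For a subdivision $\Omega$, let $K(z)$ be the operator on $L^2(\R)^L$ with blocks
\[
K_{jk}(z)=A(z\tau_j)E_\nu(z\tau_{j-1})\cdots E_\nu(z\tau_{k+1})A(z\tau_k)^t
\quad\text{for }k<j,
\]
and $K_{jk}=0$ otherwise.

\begin{lemma}\label{Kreal}
If $\nu>0$, then $\|K(i)\|\le2/c_\nu$.
\end{lemma}

\begin{proof}
For $\re z>0$ the function $K(z)$ is holomorphic. It is constant on rays by \eqref{scal},
\eqref{Acov} and the identity $\cD_\theta^t=\cD_\theta^{-1}$. Thus it is constant, and
$K(i)=K(1)$ by strong continuity. For $\tau>0$, both $A(\tau)u$ and
$(A(\tau)^t)^*u=\overline{A(\tau)\bar u}$ have norm at most $\|e^{-r^2/(4\tau)}u\|$. By
\eqref{dissnu} and scaling, Lemma \ref{energy} applies with $P_j=E_\nu(\tau_j)$,
$A_j=c_\nu^{1/2}A(\tau_j)$ and $B_j=A_j^t$. It gives $\|K(1)\|\le2/c_\nu$.
\end{proof}

\subsection{A smoothing estimate}
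The inequality \eqref{budget} below is a known case of Kato smoothing; cf.\ \cite{simon}.
We need to know how it is distributed in time.

\begin{proposition}\label{smooth}
For $\nu,\tau>0$ and $u\in L^2(\R_+,r\,dr)$,
\begin{equation}\label{mor}
\nu\int_0^\tau\|r^{-1}U_\nu(it)u\|^2dt=\int_\R\Theta_\nu(\sigma)\,
|\cM(e^{ir^2/(2\tau)}u)(\sigma)|^2d\sigma,
\end{equation}
where
\[
\Theta_\nu(\sigma)=\frac\pi2-\sum_{n=0}^\infty\frac{2\sigma}{\sigma^2+(2n+1+\nu)^2}.
\]
We have $\Theta_\nu(\sigma)\to\pi$ as $\sigma\to-\infty$, and
\begin{gather}
\nu\int_0^\infty\|r^{-1}U_\nu(it)u\|^2dt\le\pi\|u\|^2,\label{budget}\\
\|A(i\tau)u\|^2\le\frac{2\nu}\pi\int_0^\tau\|r^{-1}U_\nu(it)u\|^2dt.\label{obs}
\end{gather}
\end{proposition}

\begin{proof}
Let first $u\in C_c^\infty(\R_+)$ and put $w=e^{ir^2/(2\tau)}u$. By \eqref{weber},
\[
|U_\nu(it)u(r)|=t^{-1}|\cF_\nu(e^{i\rho^2/(2t)}u)(r/t)|.
\]
With $b=1/t-1/\tau$, the left-hand side of \eqref{mor} becomes
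\[
\nu\int_0^\infty\|k^{-1}\cF_\nu(e^{ibr^2/2}w)\|^2db.
\]
We insert $e^{-\epsilon b}$ and use \eqref{green}. In the variables $r=e^x$, $\rho=e^y$,
and with $W(x)=e^xw(e^x)$, this is
\[
\lim_{\epsilon\to0^+}\frac12\iint\frac{e^{-\nu|x-y|}}
{\epsilon e^{-x-y}-i\sinh(x-y)}W(x)\overline{W(y)}\,dx\,dy.
\]
The limit is $\frac\pi2\|W\|^2$ plus the principal value integral with kernel
$\frac i2e^{-\nu|x-y|}/\sinh(x-y)$. Since $\cM w$ is the Fourier transform of $W$, we
obtain \eqref{mor} with
\[
\Theta_\nu(\sigma)=\frac\pi2-\int_0^\infty e^{-\nu x}\frac{\sin\sigma x}{\sinh x}\,dx.
\]
The series follows from $1/\sinh x=2\sum e^{-(2n+1)x}$, and its limit at $-\infty$ from
comparison with an integral.

For $\nu=0$ the sum of the series is $\frac\pi2\tanh(\pi\sigma/2)$, and its modulus
decreases as $\nu$ grows. Considering the two signs of $\sigma$, we find
\[
\frac\pi2\,\frac1{1+e^{\pi\sigma}}\le\Theta_\nu(\sigma)\le\pi.
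\]
The upper bound extends \eqref{mor} to all $u$ and proves \eqref{budget}. The lower bound
proves \eqref{obs}, because
\begin{equation}\label{Anorm}
\|A(i\tau)u\|^2=\int_\R\frac{|\cM(e^{ir^2/(2\tau)}u)(\sigma)|^2}{1+e^{\pi\sigma}}
\,d\sigma.
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Since $E_0=U_0$, we can assume $\nu>0$. Define $\cO,\cO':L^2(\R_+,r\,dr)\to L^2(\R)^L$ by
\[
(\cO f)_j=A(i\tau_j)U_\nu(i(t_{j-1}-s))f,\qquad
(\cO'g)_j=A(i\tau_j)U_\nu(i(t-t_j))g.
\]
By \eqref{obs} and \eqref{budget}, both have norm at most $\sqrt2$. In the product
$E_\nu(\Omega,i)$ write each factor as in \eqref{facteq}, expand, and group the terms
according to the first and the last step at which the remainder occurs. The result is
\begin{equation}\label{BS}
\big((E_\nu(\Omega,i)-U_\nu(i(t-s)))f,g\big)
=\big((m_\nu+m_\nu K(i)m_\nu)\cO f,\cO'g\big).
\end{equation}
By Proposition \ref{fact}, Lemma \ref{Kreal} and \eqref{dissnu},
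\[
\|m_\nu+m_\nu K(i)m_\nu\|\le C|\sin\pi\nu|+C\frac{\sin^2\pi\nu}{\min\{\nu,1\}^2}\le C'.
\]
This is uniform in $\nu$ and $\Omega$, which proves (i).

By (i) and density, it is enough to prove (ii) for a fixed $\nu$ and for $f$ in the form
domain $\cV_\nu$ of $H_\nu$. By \eqref{BS} we have to show that $\|\cO f\|\to0$. Since
$\nu^2r^{-2}\le2H_\nu$, \eqref{obs} shows that the operators $\tau^{-1/2}A(i\tau)$ are
uniformly bounded from $\cV_\nu$ to $L^2(\R)$. Let $u\in C_c^\infty(\R_+)$ be supported in
$r\ge r_0>0$. For $\sigma\le r_0^2/(2\tau)$, the derivative of the phase
$r^2/(2\tau)-\sigma\log r$ is comparable to $\tau^{-1}+|\sigma|$ on the support of $u$.
Two integrations by parts give
\[
|\cM(e^{ir^2/(2\tau)}u)(\sigma)|\le C_u(\tau^{-1}+|\sigma|)^{-2}.
\]
For larger $\sigma$, the weight in \eqref{Anorm} is at most $e^{-\pi r_0^2/(2\tau)}$. Thus
$\|A(i\tau)u\|^2=O(\tau^3)$. By density, $\tau^{-1/2}A(i\tau)\to0$ as $\tau\to0$,
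uniformly on compact subsets of $\cV_\nu$. The orbit $\{U_\nu(it')f:0\le t'\le T\}$ is
such a set. Therefore $\|\cO f\|^2=o(1)\sum_j\tau_j$, and (ii) is proved.

For (iii), let $\alpha\notin\Z$ and fix $\Omega$ and one of the values $\nu=|n-\alpha|$.
Let $\xi_l\ge0$ be a unit vector in $L^2(\R)$ supported in $(-\infty,-l]$. Choose unit
vectors $f_l,g_l$ with
\[
\cM(e^{ir^2/(2\tau_1)}f_l)=\xi_l,\qquad
|\cM(e^{ir^2/(2\tau_1)}U_\nu(i(t-t_1))g_l)|=\xi_l,
\]
the phase of the second function being such that
\[
\big(m_\nu(\cO f_l)_1,(\cO'g_l)_1\big)
=\int\frac{|m_\nu(\sigma)|}{1+e^{\pi\sigma}}\,\xi_l(\sigma)^2d\sigma.
\]
This tends to $|\sin\pi\nu|=|\sin\pi\alpha|$ as $l\to\infty$. By \eqref{mor}, the
contribution of $[0,\tau_1]$ to the left-hand side of \eqref{budget} for $f_l$ tends to
$\pi$. So does the contribution of $[t-t_1,t-s]$ for $g_l$. The contributions of all other
times must then tend to $0$. By \eqref{obs}, $(\cO f_l)_j\to0$ and $(\cO'g_l)_j\to0$ for
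$j\ge2$. As $K_{11}=0$, the right-hand side of \eqref{BS} tends to $|\sin\pi\alpha|$.
\qed

\begin{remark}\label{norm}
If $\alpha\notin\Z$, then $\|E(i\tau)\|>1$. Indeed, by \eqref{weber}, \eqref{facteq} and
the formula for the Mellin transform of $J_\nu$ \cite[\S13.24]{watson}, we have
$e^{-ir^2/2}E_\nu(i)e^{-ir^2/2}=\cM^t\kappa_\nu\cM$, where
\[
\kappa_\nu(\sigma)=-ie^{-i\pi\nu/2}\,2^{i\sigma}
\frac{\Gamma((\nu+1+i\sigma)/2)}{\Gamma((\nu+1-i\sigma)/2)}
+\frac{m_\nu(\sigma)}{1+e^{\pi\sigma}}.
\]
One of the values $\nu=|n-\alpha|$ lies in $(1,2)$. At $\sigma=0$ the first term then has
modulus $1$ and negative real part, and the second is negative. Hence
$|\kappa_\nu(0)|>1$. By strong continuity, $\|E(z)\|>1$ also for $\arg z$ close to $\pi/2$.
\end{remark}

\begin{remark}\label{cones}
On a flat cone of any total angle $\beta>0$, define $E(z)$ by summing the free kernel over
all the geodesics from $y$ to $x$ which avoid the vertex. These are the geodesics which
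sweep an angle smaller than $\pi$. On the $n$-th angular mode $E(z)$ therefore acts as
$E_\nu(z)$, with $\nu=2\pi|n|/\beta$, and the proof of Theorem \ref{main2} (i), (ii)
applies as it stands. Restricting to odd or even functions, we find that the real time sum
over piecewise billiard paths in a wedge of opening $\beta/2$ converges strongly to the
Dirichlet or to the Neumann propagator, according as each reflection is given the sign $-1$
or $+1$. No diffracted path has to be included.
\end{remark}

\section{The case of additional scalar potentials}

Once stability is known, bounded potentials are a routine perturbation. For a real
$V\in L^\infty(\R^d)$ let $U_V(t)=\exp(-it(\hbar H+\hbar^{-1}V))$. In this section
$\hbar$, $s$ and $t$ are fixed.

\begin{theorem}
{\rm(i)} In the setting of Theorem \ref{main2}, the ordered product of the operators
$e^{-i\tau_jV/\hbar}E(i\hbar\tau_j)$ tends strongly to $U_V(t-s)$ as
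$\omega(\Omega)\to0$.

{\rm(ii)} Let Assumption {\rm(A)} hold, and suppose that $V_\theta(x)=V(e^{-\theta}x)$
extends to a holomorphic $L^\infty$-valued function near $\theta=0$. Insert in \eqref{amp}
the factor $\exp(-\frac i\hbar\int_s^tV(\gamma(t'))\,dt')$, where $\gamma$ is the broken
line with $\gamma(t_j)=x_j$. For dilation analytic $f,g$ the resulting amplitudes exist
and tend to $\la U_V(t-s)f,g\ra$ as $\omega(\Omega)\to0$.
\end{theorem}

\begin{proof}
Let $z=i\hbar$ in case (i) and $\re z>0$ in case (ii). Suppose that $\|G_\tau\|\le C\tau$
for small $\tau$, and that $\tau^{-1}G_\tau\to-B$ strongly as $\tau\to0$. The solution of
$u_j=(E(z\tau_j)+G_{\tau_j})u_{j-1}$, $u_0=f$, satisfies
\[
u_j=E_{j,0}f+\sum_{k=1}^jE_{j,k}G_{\tau_k}u_{k-1},\qquad
E_{j,k}=E(z\tau_j)\cdots E(z\tau_{k+1}).
\]
The $E_{j,k}$ are uniformly bounded. By Theorem \ref{main2} or Proposition \ref{dom},
$E_{j,k}-U(z(t_j-t_k))\to0$ uniformly in $j,k$ and on compact subsets of $L^2$. By
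Duhamel's formula, the vectors $e^{-(t_j-s)(zH+B)}f$ therefore satisfy the same relation,
up to an error which tends to $0$ uniformly in $j$. The discrete Gronwall inequality gives
$u_L\to e^{-(t-s)(zH+B)}f$.

For (i) we take $G_\tau=(e^{-i\tau V/\hbar}-1)E(i\hbar\tau)$ and $B=iV/\hbar$. For (ii) we
repeat the rotation \eqref{rot}, which now also replaces $V$ by $V_\theta$. For the exact
amplitude the rotation is justified term by term in the Dyson series. We are led to the
situation above with $z=z_\beta$, $B=iV_{-i\beta}/\hbar$ and
\[
G_\tau=\int p_{z\tau}(h)\Big(\exp\Big(-\tau\int_0^1B(x-\sigma h)\,d\sigma\Big)-1\Big)
T_h\,dh.
\]
The two hypotheses on $G_\tau$ hold because $B$ is bounded, and $T_h\to1$ and
$B(\cdot-h)\to B$ strongly, as operators, when $h\to0$.
\end{proof}

\end{document}
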